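\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Cat}{\mathrm{Cat}}

\title{Cubic graphs with edges in few perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An edge is lonely if it lies in exactly one perfect matching. A $3$-connected cubic graph is known to have at most six lonely edges, and the graphs with at least two of them have been characterized. We complete the classification. The $3$-connected cubic graphs with a distinguished lonely edge correspond to binary trees, up to four symmetries, and one formula gives the number of lonely edges of each graph. In particular, we characterize and count the graphs with exactly one lonely edge. The classification extends to all $3$-edge-connected $r$-graphs. We then prove that, for every $k$, at most $6+O(\log k)$ edges of a $3$-connected cubic graph lie in at most $k$ perfect matchings, and that this order of growth is optimal. The main step is that every edge of a cyclically $4$-edge-connected cubic graph on $n\ge6$ vertices lies in $2^{\Omega(n)}$ perfect matchings.
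\end{abstract}

\section{Introduction}

By the classical theorems of Petersen~\cite{Pe} and Sch\"onberger~\cite{Sc}, each edge of a bridgeless cubic graph lies in a perfect matching. Esperet, Kardo\v{s}, King, Kr\'al' and Norine~\cite{EKKKN} proved the conjecture of Lov\'asz and Plummer that the total number of perfect matchings is exponential in the order. Some edges may nevertheless lie in very few of them. In this paper we study how many such edges there can be, and which graphs have them.

Let $m(G,e)$ be the number of perfect matchings of $G$ containing the edge $e$, and let $m^*(G)$ be its minimum over all edges. The edge $e$ is \emph{lonely} if $m(G,e)=1$, and $l(G)$ is the number of lonely edges. We write $\mathcal U$ for the class of $3$-connected cubic graphs with a lonely edge, and $\mathcal U_k$ for the class of those with exactly $k$.

Every graph in $\mathcal U$ is a Klee-graph, that is, it arises from $K_4$ by repeatedly replacing a vertex with a triangle~\cite{EKSS,WYZ}. Goedgebeur, Mattiolo, Mazzuoccolo, Renders and Wolf~\cite{GMMRW} proved that $l(G)\le6$ on $\mathcal U$ and characterized $\mathcal U_k$ for $3\le k\le6$. Narayana, Mattiolo, Gohokar and Kothari~\cite{NMGK} extended these results to $3$-edge-connected $r$-graphs, and described the graphs of $\mathcal U_2$ whose lonely edges lie in a common perfect matching. Qian and Li~\cite{QL} then generated all of $\mathcal U_2$ from a list of kernels. These works leave open the class $\mathcal U_1$ and, for $r\ge4$, the $r$-graphs with one or two lonely edges.

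In Section~\ref{sec:trees} we show that a $3$-edge-connected $r$-graph with a lonely edge has a canonical tree structure which displays all its lonely edges. In Section~\ref{sec:class} we deduce the complete classification, see Theorems~\ref{thm:cubic} and~\ref{thm:r}. We also count the graphs in $\mathcal U_1$ exactly, see Theorem~\ref{thm:count}. They turn out to be almost all graphs of $\mathcal U$.

The rest of the paper goes beyond lonely edges. In Section~\ref{sec:c4} we prove that $m^*(G)$ is exponential in the order when $G$ is cubic and cyclically $4$-edge-connected, see Theorem~\ref{thm:c4}. In~\cite{EKKKN} this conclusion is one of two alternatives, the other being that two perfect matchings differ on linearly many cycles. Finally, in Section~\ref{sec:few} we show that there is an absolute constant $c$ such that
\[
|\{e\in E(G): m(G,e)\le k\}|\le 6+c\log k
\]
for every $3$-connected cubic graph $G$ and every $k\ge1$, see Theorem~\ref{thm:few}. For $k=1$ this is the bound of~\cite{GMMRW}. When $k$ is the total number of perfect matchings, it gives the Lov\'asz--Plummer bound for $3$-connected graphs. The logarithmic order is optimal by Proposition~\ref{prop:sharp}. We make no attempt to optimize constants, and no proof relies on a computer.

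\section{Reduction to trees of tetrahedra}\label{sec:trees}

Graphs may have parallel edges. For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$, let $\partial X$ be the cut between $X$ and $\overline X$, and let $d(X)=|\partial X|$. A cut is \emph{trivial} if one of its sides is a single vertex. The graph $G/X$ arises by contracting $X$ to a vertex, and edges keep their names under contraction. Logarithms are in base $2$.

For $r\ge3$, an \emph{$r$-graph} is a connected $r$-regular graph with $d(X)\ge r$ whenever $|X|$ is odd. The $3$-graphs are the connected bridgeless cubic graphs. An \emph{odd $r$-cut} is a cut $\partial X$ with $|X|$ odd and $d(X)=r$. Contracting one of its sides gives an $r$-graph, which is $3$-edge-connected if $G$ is. We use two classical theorems.
\begin{itemize}
\item (Kotzig~\cite{Ko}.) If a nonempty graph has a unique perfect matching, then this matching contains a bridge.
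\item (Edmonds~\cite{Ed}.) Every $r$-graph has a random perfect matching which contains each edge with probability $1/r$.
\end{itemize}

A \emph{tetrahedron} is an $r$-regular graph on four pairwise adjacent vertices. By regularity, complementary pairs of vertices are joined by equally many edges, so a tetrahedron is $r$-edge-colorable. An edge is \emph{simple} if no edge is parallel to it. A simple edge of a tetrahedron is disjoint from exactly one edge, its \emph{opposite} edge, which is also simple.

To \emph{splice} two $r$-regular graphs at vertices $v$ and $v'$, delete these vertices and identify the $r$ dangling edges at $v$ with those at $v'$ along some bijection.

\begin{definition}
A \emph{tree of tetrahedra} is a tree $T$ with a tetrahedron $K_t$ for each node $t$ and, for each edge $st$, a splicing of $K_s$ and $K_t$. Each vertex is used in at most one splicing. The vertices used are \emph{ports}, and the others are \emph{free}. Performing all splicings gives the graph $G(T)$.
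\end{definition}

The vertices of $G(T)$ are the $2|V(T)|+2$ free vertices. Each edge of $T$ defines a nontrivial odd $r$-cut of $G(T)$, called a \emph{cut of $T$}. Every $K_t$ is a contraction of $G(T)$, so its edges are edges of $G(T)$. A subtree of $T$ is again a tree of tetrahedra, in which the ports no longer used become free.

\begin{lemma}\label{lem:GT}
The graph $G(T)$ is a $3$-edge-connected, $r$-edge-colorable $r$-graph.
\end{lemma}
\begin{proof}
This holds for a single tetrahedron. Adding a leaf to $T$ replaces a vertex with a set $A=\{a_1,a_2,a_3\}$, where $p_i\ge1$ edges leave $A$ at $a_i$ and $p_i$ edges join the other two vertices of $A$. An $r$-edge-coloring extends, after permuting the colors of the new tetrahedron. Every color meets every odd cut, so odd cuts have at least $r$ edges.

A cut which does not split $A$ is a cut of the old graph. For any other cut $\partial X$ we may assume $X\cap A=\{a_1\}$. Adding $a_2,a_3$ to $X$ removes at least $p_2+p_3$ edges from the cut and adds at most that many. Hence $d(X)\ge d(X\cup A)\ge3$, unless $\overline X=\{a_2,a_3\}$, in which case $d(X)=2(p_2+p_3)\ge4$.
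\end{proof}

\begin{definition}\label{def:root}
An edge $e$ of $K_t$ is a \emph{root} of $T$, \emph{located at} $t$, if it is simple in $K_t$, both its ends are free, and its opposite edge is a root of each component of $T-t$.
\end{definition}

The opposite edge is incident with every port of $K_t$. So it is an edge of $K_s$ for each neighbor $s$ of $t$, and as a root of the component of $s$ it can only be located at $s$.

The use of Kotzig's theorem in the next proof is standard for cubic graphs, see for example~\cite{ZLZ}. That a lonely edge forces $r$-edge-colorability, and the Hamiltonian cycles used below, were observed in~\cite{NMGK}.

\begin{theorem}\label{thm:structure}
Let $G$ be a $3$-edge-connected $r$-graph with at least four vertices.
\begin{enumerate}[i)]
\item If $e$ is lonely, then $G=G(T)$ for a tree of tetrahedra $T$ with root $e$.
\item If $G=G(T)$ and $T$ has a root, then every nontrivial odd $r$-cut of $G$ is a cut of $T$, and the lonely edges of $G$ are precisely the roots of $T$.
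\end{enumerate}
\end{theorem}
\begin{proof}
Suppose that $e=uv$ and that $V(G)\setminus\{u,v\}$ is partitioned into odd sets $A_1,A_2$ joined by a single edge $f$. A perfect matching containing $e$ meets both $\partial A_1$ and $\partial A_2$ exactly in $f$. Thus
\begin{equation}\label{eq:product}
m(G,e)=m(G/\overline{A_1},f)\,m(G/\overline{A_2},f).
\end{equation}
By induction, it follows that every root is lonely.

Proof of point $i)$. Kotzig's theorem applied to $G-u-v$ gives such a partition, and
\[
2r\le d(A_1)+d(A_2)=2+d(\{u,v\})\le 2r.
\]
So $e$ is simple and $\partial A_1,\partial A_2$ are odd $r$-cuts. The graph $G/A_1/A_2$ is a tetrahedron, since otherwise $\{e,f\}$ would be a cut. By~\eqref{eq:product}, $f$ is lonely in $G/\overline{A_i}$. If $|A_i|>1$, then by induction this graph comes from a tree with root $f$. Attaching these trees to $G/A_1/A_2$ gives $T$.

Proof of point $ii)$. Take an $r$-edge-coloring $M_1,\dots,M_r$ with a root $e$ in $M_1$. For $i>1$ the set $M_1\cup M_i$ is a Hamiltonian cycle, since otherwise we could change $M_1$ on a cycle avoiding $e$.

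We claim that no two odd $r$-cuts $\partial X,\partial Y$ cross. Otherwise, after complementing $Y$ if necessary, $Z_1=X\setminus Y$ and $Z_2=Y\setminus X$ are nonempty and even. For every $i$,
\[
|M_i\cap\partial Z_1|+|M_i\cap\partial Z_2|\le|M_i\cap\partial X|+|M_i\cap\partial Y|=2,
\]
and both terms on the left are even. So each color misses one of $\partial Z_1,\partial Z_2$. Say that $M_1$ misses $\partial Z_1$. By Hamiltonicity all other colors meet $\partial Z_1$, and hence miss $\partial Z_2$. Then $d(Z_2)\le2$, a contradiction.

Let $\partial X$ be an odd $r$-cut which is not a cut of $T$. By the claim, each cut of $T$ has exactly one side meeting both $X$ and $\overline X$. Orient the edges of $T$ towards these sides and take a sink $t$. Then $\partial X$ is an odd cut of $K_t$, so it is the cut around one vertex of $K_t$. This vertex is not a port, so $\partial X$ is trivial.

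Finally, a lonely edge $e'$ is a root of some tree $T'$ by point $i)$. The trees $T$ and $T'$ have the same cuts, hence the same tetrahedra and splicings. So $e'$ is a root of $T$.
\end{proof}

\section{\texorpdfstring{$3$}{3}-edge-connected graphs with a lonely edge}\label{sec:class}

We begin with $r=3$. Then every tetrahedron is $K_4$, and the graphs $G(T)$ are the Klee-graphs. Name the vertices of each $K_t$ by $1,2,3,4$ so that each splicing uses the same port $x$ on both sides and identifies $xy$ with $xy$ for all $y\ne x$. The names can be chosen freely at one node and are then determined everywhere. We call $x$ the \emph{label} of the corresponding edge of $T$. Thus $T$ is just a tree whose edges are properly labeled by $1,2,3,4$. The pairings $12|34$, $13|24$ and $14|23$ define the three \emph{color classes} of a $3$-edge-coloring of $G(T)$. Definition~\ref{def:root} now reads as follows.

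\begin{observation}\label{obs:alternate}
The edge $xy$ of $K_t$ is a root if and only if, along every path of $T$ starting at $t$, the labels lie alternately outside and inside $\{x,y\}$, beginning outside.
\end{observation}

\subsection{Characterization of \texorpdfstring{$\mathcal U_k$}{Uk} for every \texorpdfstring{$k$}{k}}

A \emph{binary tree} is a finite nonempty set $B$ of words over $\{0,1\}$ which is closed under taking prefixes. Label the edges from $w$ to $w0$ and to $w1$ by $1$ and $2$, respectively, if $w$ has even length, and by $4$ and $3$ if it has odd length. Let $G_B$ be the resulting Klee-graph, of order $2|B|+2$. Let $e_B$ be the edge $34$ of the tetrahedron at the empty word $\varnothing$.

Exchanging the labels $1$ and $2$ complements the letters in odd positions of all words. Exchanging $3$ and $4$ complements those in even positions. Let $\Gamma$ be the group of order four generated by these two operations. We call $B$ a \emph{chain} if it consists of the prefixes of one word, and a \emph{comb} if all its words have the form $0^i1^j$ with $i,j\ge0$. Put $\chi(B)=1$ if $B$ is a chain, and $\chi(B)=0$ otherwise.

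\begin{theorem}\label{thm:cubic}
The map $B\mapsto(G_B,e_B)$ induces a bijection from the $\Gamma$-orbits of binary trees to the isomorphism classes of pairs $(G,e)$ with $G\in\mathcal U$ and $e$ lonely. Moreover,
\[
l(G_B)=1+\chi(B)+|\{\gamma\in\Gamma:\gamma B\text{ is a comb}\}|.
\]
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:GT}, Theorem~\ref{thm:structure} and Observation~\ref{obs:alternate}, the pairs in question are exactly the pairs $(G_B,e_B)$. By Theorem~\ref{thm:structure}, the graph determines its tree of tetrahedra. The only choice made in passing from $(G,e)$ to $B$ is therefore the naming of the tetrahedron at which $e$ is located, subject to $e=34$. The four choices differ by $\Gamma$.

It remains to count roots. Call a node even or odd according to the length of its word. For a pair $P$ of labels, orient each edge of the tree from its even end to its odd end if its label is in $P$, and the other way if not. To an edge $xy$ of $K_t$ associate the pair $P=\{x,y\}$ if $t$ is odd, and the complementary pair if $t$ is even. By Observation~\ref{obs:alternate}, the edge is a root exactly when the whole orientation given by $P$ points away from $t$. So each $P$ accounts for at most one root. It accounts for one exactly when the edges pointing towards $\varnothing$ form a path, possibly of length zero, with $\varnothing$ as an end.

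For $P=\{1,2\}$ no edge points towards $\varnothing$, and we get $e_B$. For $P=\{3,4\}$ all edges do, and we get a root if and only if $B$ is a chain. For $P=\{2,4\}$ the edges pointing towards $\varnothing$ are those between words $w$ and $w0$, and we get a root if and only if $B$ is a comb. Since $\Gamma$ permutes $\{2,4\},\{1,4\},\{2,3\},\{1,3\}$ regularly, the formula follows.
\end{proof}

The bound $l(G)\le6$ of~\cite{GMMRW} appears here as $1+1+4$.

\begin{corollary}\label{cor:U1}
A graph belongs to $\mathcal U_1$ if and only if it is isomorphic to $G_B$ for a binary tree $B$ whose $\Gamma$-orbit contains no chain and no comb. This orbit is unique.
\end{corollary}

\subsection{Enumeration of \texorpdfstring{$\mathcal U_1$}{U1}}

There are $\Cat_N=\frac1{N+1}\binom{2N}{N}$ binary trees with $N$ words. Put
\[
p_N=\begin{cases}
\frac14\left(\Cat_N+3\,\Cat_{(N-1)/2}\right)&\text{if $N$ is odd},\\[2pt]
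\frac14\left(\Cat_N+2\,\Cat_{N/2-1}\right)&\text{if $N$ is even}.
\end{cases}
\]

\begin{theorem}\label{thm:count}
For $N\ge7$, the number of graphs of order $2N+2$ in $\mathcal U_1$ is
\[
p_N-5\cdot2^{N-3}+\lfloor 3N/2\rfloor-1.
\]
In particular, the proportion of graphs of this order in $\mathcal U$ which lie in $\mathcal U_1$ tends to $1$.
\end{theorem}
\begin{proof}
Two elements of $\Gamma$ complement the first letter. A tree fixed by one of them is determined by its subtree at $0$, which is arbitrary. So each of them fixes $\Cat_{(N-1)/2}$ trees if $N$ is odd, and none otherwise. The third nonidentity element fixes $B$ when each of the subtrees at $0$ and $1$ is empty or invariant under complementing odd positions. This gives $2\,\Cat_{N/2-1}$ trees for even $N$, and $\sum_{i+j=(N-3)/2}\Cat_i\Cat_j=\Cat_{(N-1)/2}$ trees for odd $N$. By Burnside's lemma there are $p_N$ orbits.

The $2^{N-1}$ chains form $2^{N-3}$ orbits. Combs correspond to compositions of $N$, so there are $2^{N-1}$ of them, of which $N$ are chains. Suppose that $B$ and $\gamma B$ are combs but not chains, where $\gamma\neq1$.
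\begin{itemize}
\item If $\gamma$ complements only odd positions, then $B\subseteq\{\varnothing,0,1,01,11\}$, which is impossible.
\item If $\gamma$ complements only even positions, then $B\subseteq\{\varnothing,0,1,00,01,001,011\}$. So equality holds and $\gamma B=B$.
\item If $\gamma$ complements all positions, then $B$ consists of the prefixes of $0^a$ and $1^b$, with $a,b\ge1$ and $a+b=N-1$, and $\gamma$ exchanges $a$ and $b$. This identifies $\lfloor N/2\rfloor-1$ pairs of distinct combs.
\end{itemize}
Thus $2^{N-1}-N-\lfloor N/2\rfloor+1$ further orbits contain a comb, and Corollary~\ref{cor:U1} gives the formula. The last assertion holds because $\mathcal U$ has at most $p_N$ graphs of order $2N+2$ and $2^N=o(p_N)$.
\end{proof}

For example, $\mathcal U_1$ has $40$ graphs of order $16$ and $211$ graphs of order $18$.

\subsection{Characterization for \texorpdfstring{$r\ge4$}{r at least 4}}

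Let $G_B^{(r)}$ arise from $G_B$ by replacing each edge of the class $14|23$ with $r-2$ parallel edges. Let $\Gamma_0\le\Gamma$ be generated by the complementation of all letters.

\begin{theorem}\label{thm:r}
Let $r\ge4$. The $3$-edge-connected $r$-graphs with at least four vertices and a lonely edge are the graphs $G=G(T)$ for which $T$ has a root $e$. Put $\chi=1$ if $T$ is a path and $e$ is located at one of its ends, and $\chi=0$ otherwise. If $(G,e)\cong(G_B^{(r)},e_B)$ for some binary tree $B$, then
\[
l(G)=1+\chi+|\{\gamma\in\Gamma_0:\gamma B\text{ is a comb}\}|.
\]
In every other case $l(G)=1+\chi$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:GT} and Theorem~\ref{thm:structure} we only have to count roots. Fix an $r$-edge-coloring of $G$. Each color meets each cut of $T$ once, so every tetrahedron is properly colored. An edge of $K_s$ of color $i$ with free ends is a root if and only if two conditions hold: the edges of color $i$ are simple in all tetrahedra, and at every node other than $s$ color $i$ matches the port facing $s$ to a free vertex.

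Let $e$ be located at $t$, and let $e'\ne e$ be a root of the same color, located at $t'$. If $t'=t$, then $T$ has one node. Otherwise, the second condition gives two free vertices at each inner node of the path from $t$ to $t'$, and three at each end. So $T$ is this path, and $e'$ is the edge of that color in $K_{t'}$ which avoids the port. Conversely, if $\chi=1$, the edge so described (the edge opposite to $e$, if $T$ has one node) is a root. Hence there are $1+\chi$ roots of the color of $e$.

If a root has another color, then two colors are simple in every tetrahedron, and so the other $r-2$ colors run in parallel. Deleting $r-3$ of them leaves a cubic tree of tetrahedra with root $e$. After exchanging the labels $1$ and $2$ if necessary, we get $(G,e)\cong(G_B^{(r)},e_B)$. The roots for $G_B^{(r)}$ are the roots for $G_B$ outside the class $14|23$. Those in the class $13|24$ come from $P=\{2,4\}$ and $P=\{1,3\}$ in the proof of Theorem~\ref{thm:cubic}, which gives the last term.
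\end{proof}

\section{Cyclically \texorpdfstring{$4$}{4}-edge-connected cubic graphs}\label{sec:c4}

Let $\mathcal C$ be the class of cyclically $4$-edge-connected cubic graphs with at least six vertices. These graphs are simple, triangle-free and $3$-edge-connected, and all their cuts of size three are trivial. By Theorem~\ref{thm:structure} they satisfy $m^*(G)\ge2$.

We follow the strategy of~\cite{EKKKN}: either $m^*(G)$ is large, or $G$ contains many disjoint flexible subgraphs. The subgraphs used there, called burls, yield many perfect matchings but do not control a prescribed edge. We replace them with the sets defined next, which do.

\subsection{Reducible sets}

For a set $X$ of vertices of a cubic graph $G$ and $I\subseteq\partial X$, let $w_X(I)$ be the number of sets $F\subseteq E(G[X])$ such that $F\cup I$ covers each vertex of $X$ exactly once.

\begin{definition}
The set $X$ is \emph{reducible} if the edges of $\partial X$ can be named so that one of the following holds.
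\begin{enumerate}[label=Type \arabic*.,leftmargin=*]
\item $\partial X=\{a_1,a_2,b_1,b_2\}$, and $w_X(I)\ge2$ for $I=\emptyset,\{a_1,a_2\},\{b_1,b_2\},\partial X$.
\item $\partial X=\{a_1,a_2,b_1,b_2\}$, and $w_X(I)\ge2$ for $I=\emptyset$ and for all $I=\{a_i,b_j\}$.
\item $\partial X=\{a_1,a_2,a_3,b_1,b_2,b_3\}$, and $w_X(I\cup J)\ge2$ for all $I\subseteq\{a_1,a_2,a_3\}$ and $J\subseteq\{b_1,b_2,b_3\}$ such that $|I|+|J|$ is even, $I\ne\{a_1\},\{a_2,a_3\}$ and $J\ne\{b_1\},\{b_2,b_3\}$.
\end{enumerate}
We write $s(G)$ for the maximum number of pairwise disjoint reducible sets.
\end{definition}

Reducibility depends only on $G[X]$. In a simple graph a reducible set has at least four vertices, because $w_X(\emptyset)\ge2$.

\begin{lemma}\label{lem:four}
Let $G\in\mathcal C$ and $d(X)=4$.
\begin{enumerate}[i)]
\item We have $w_X(\emptyset)\ge1$, and $w_X(\{a,b\})+w_X(\{a,c\})\ge1$ for distinct $a,b,c\in\partial X$.
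\item If $|X|\ge4$, then $G[X]$ is $2$-edge-connected and $w_X(\emptyset)\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Replace $\overline X$ with two adjacent vertices $y,z$, where $y$ is incident with $b,c$ and $z$ with the other two edges of $\partial X$. The resulting cubic graph is bridgeless, as $G/\overline X$ is $3$-edge-connected. A perfect matching through $yz$ and one through $a$ prove point $i)$.

If $X$ is partitioned into nonempty sets $X_1,X_2$ joined by at most one edge, then $d(X_1)+d(X_2)\le6$, so $|X_1|=|X_2|=1$. Together with Kotzig's theorem, this proves point $ii)$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $G\in\mathcal C$. Let $X_1,\dots,X_8$ be disjoint vertex sets and $F_0,\dots,F_8$ disjoint pairs of edges with $\partial X_i=F_{i-1}\cup F_i$. Then $X_1\cup\dots\cup X_8$ contains a reducible set.
\end{lemma}
\begin{proof}
Let $E_i$ and $O_i$ be the $2\times2$ matrices with entries $w_{X_i}(I\cup J)$, where $I\subseteq F_{i-1}$ and $J\subseteq F_i$ are both even (the empty set listed first) or both odd, respectively. The matrices of a union of consecutive sets are the corresponding products. By Lemma~\ref{lem:four}, $O_i$ has no zero row, and either $E_i\ge\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ entrywise or all entries of $O_i$ are positive.

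If the first alternative holds for four consecutive sets, then their union has type~1, since $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)^4=\left(\begin{smallmatrix}5&3\\3&2\end{smallmatrix}\right)$. Otherwise $O_i$ and $O_j$ are positive for some $i\le4<j$. Then all entries of $O_i\cdots O_j$ are at least $2$. By Lemma~\ref{lem:four}, the set $X_i\cup\dots\cup X_j$ has type~2.
\end{proof}

A \emph{strip} in a cubic graph consists of three edge-disjoint paths, the \emph{rails}, and a sequence of edges, the \emph{rungs}, each joining inner vertices of two different rails. Every inner vertex of a rail lies on a rung, no end of a rail does, and each rail meets its rungs in the given order.

Consider a set of edges of the strip which covers each vertex of a rung exactly once. Its \emph{state} at position $j$ is the vector $x\in\mathbb Z_2^3$ recording which of the three rail edges after the first $j$ rungs, and before the others, it contains. Let $\varphi_j\in\mathbb Z_2^3$ mark the two rails met by rung $j$. The possible transitions from position $j-1$ to position $j$ are
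\begin{equation}\label{eq:trans}
x\to x+\varphi_j\ \text{ for every }x,\qquad\qquad x\to x\ \text{ for }x\in\{000,\,111+\varphi_j\}.
\end{equation}
The rung is used exactly in transitions of the second kind.

\begin{lemma}\label{lem:strip}
In a strip with $12^3$ rungs, the vertices of some consecutive rungs form a reducible set.
\end{lemma}
\begin{proof}
Put $\sigma_j=\varphi_1+\dots+\varphi_j$, which is one of the four vectors of even weight. An interval of rungs $i+1,\dots,j$ \emph{visits} the set $\{\sigma_i,\dots,\sigma_j\}$, which has at least two elements. Divide the strip into twelve equal blocks. If some block visits fewer vectors than the whole, pass to that block and repeat. This happens at most twice. So we obtain an interval of twelve blocks which all visit the same set $Z$. If $|Z|=2$, all its rungs join the same two rails, and four consecutive rungs give a set of type~1 by the computation in Lemma~\ref{lem:chain}. Assume $|Z|\ge3$.

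Define the \emph{track} of a state $x$ at position $j$ as $x+\sigma_j$ if $x$ has even weight, and as $x+\sigma_j+111$ otherwise. Transitions preserve the parity of the weight. Those of the first kind preserve the track. Those of the second kind lead from track $\sigma_{j-1}$ to $\sigma_j$ in even parity, and from $\sigma_j$ to $\sigma_{j-1}$ in odd parity.

Within any two consecutive blocks, the sequence $\sigma$ both enters and leaves each nonempty proper subset of $Z$. Hence, in either parity, the set of tracks reachable from a given track of $Z$ grows in every two blocks until it equals $Z$. So six blocks connect any track of $Z$ to any other, and twelve blocks do so in at least $|Z|$ ways.

At either end of the interval, the states whose track is not in $Z$ are at most one vector of weight two and its complement. Thus the vertices of the interval form a set of type~3.
\end{proof}

\subsection{Graphs with few reducible sets}

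We recall the decomposition along small cuts, as used in~\cite{EKKKN}. Start with a $2$-edge-connected cubic graph $H$. As long as a current graph $J$ has a cut $\partial X$ of size at most three with at least two vertices of degree three on each side, replace $J$ with $J/X$ and $J/\overline X$. The two new vertices are called \emph{virtual}, and the final graphs are the \emph{pieces}. Joining pieces which contain virtual vertices created in the same step gives the \emph{decomposition tree}. Its edges correspond to cuts of $H$ of size two or three.

Let $H_t$ be the piece at the node $t$, with its vertices of degree two suppressed. It is a triple edge, $K_4$, or a member of $\mathcal C$. In the last case we call $t$ \emph{large}. At each step, working with suppressed graphs, a perfect matching of one of the two new graphs extends in at least $m^*$ ways through the other. Consequently,
\begin{equation}\label{eq:pieces}
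m^*(H)\ge\prod_{t\text{ large}}m^*(H_t).
\end{equation}

The reduction along a path in the next proof, with its factor $4/3$, is taken from~\cite{EKKKN} and goes back to Voorhoeve~\cite{Vo}.

\begin{lemma}\label{lem:fewsets}
There are constants $\delta,\kappa>0$ such that $\log m^*(G)\ge\delta(n-\kappa s(G))$ for every $G\in\mathcal C$ of order $n$.
\end{lemma}
\begin{proof}
Put $L=9\cdot12^3+16$, $\kappa=4L$, $\eta=\frac12\log\frac43$ and $\delta=\eta/(13\kappa)$. We prove by induction on $n$ that
\[
\log m^*(G)\ge\eta+\delta(n-\kappa s(G)).
\]
Fix an edge $e$, an end $v_1$ of $e$, and an edge $v_1v_2\ne e$. For each of the four paths $v_1v_2v_3v_4$, let $v_2'$ and $v_3'$ be the third neighbors of $v_2$ and $v_3$, and put
\[
G'=G-v_2-v_3+v_1v_4+v_2'v_3'.
\]
The perfect matchings of $G'$ containing $e$ correspond to those of $G$ containing $e$ and avoiding $v_3v_4$. A perfect matching of $G$ through $e$ contains exactly one of the four edges $v_3v_4$. So the four numbers $m(G',e)$ add up to $3m(G,e)$, and we can choose the path so that
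\begin{equation}\label{eq:branch}
m(G,e)\ge\tfrac43\,m^*(G').
\end{equation}

Let $W=\{v_1,v_4,v_2',v_3'\}$. These four vertices are distinct, since $G$ is triangle-free. The cubic graph $G'$ is $2$-edge-connected. Indeed, a cut of size at most one has at least two vertices on each side, and adding $v_2,v_3$ to a side containing at least two vertices of $W$ would give a nontrivial cut of $G$ of size at most three.

Decompose $G'$. A vertex set of $G'$ avoiding $W$ has the same cut in $G$ and in $G'$. Hence the piece at every leaf of the decomposition tree contains a vertex of $W$. So the tree has at most four leaves, maximum degree at most four, and at most two nodes of degree more than two.

Let $p$ be the number of large nodes. Call a node \emph{ordinary} if it has degree two, is not large, and its piece avoids $W$. At most $p+6$ nodes are not ordinary, so the ordinary nodes induce at most $p+5$ paths. Let $h$ be the number of ordinary nodes.

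We claim that the non-virtual vertices of any $L$ consecutive ordinary pieces contain a reducible set of $G$. Suppose first that at least nine of the tree edges incident with these nodes correspond to cuts of size two, and list nine of these cuts in order as $F_0,\dots,F_8$. Let $X_i$ be the set of vertices between $F_{i-1}$ and $F_i$. It is nonempty, because an ordinary piece next to $F_i$ has at least two vertices of degree three, at most one of them virtual. Since $X_i$ avoids $W$, the set $F_{i-1}\triangle F_i$ is its cut in $G$, and so has size four. The nested cuts $F_i$ are therefore disjoint, and Lemma~\ref{lem:chain} applies.

Otherwise, by the choice of $L$, there are $12^3$ consecutive pieces whose two virtual vertices both have degree three. The step creating such a piece leaves it with at least three vertices of degree three, so it is $K_4$. The edges joining the two non-virtual vertices of these pieces are the rungs of a strip in $G'$, and Lemma~\ref{lem:strip} applies. This proves the claim.

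For a large node $t$, a reducible set of $H_t$ is reducible in $G$ if it avoids $W$, the virtual vertices, and the ends of the edges created by suppression. These are at most twelve vertices. With sums over the large nodes, we obtain
\[
s(G)\ge\sum_t\bigl(s(H_t)-12\bigr)+\frac hL-(p+5),\qquad
n\le\sum_t|V(H_t)|+4(h+6)+2 .
\]
Therefore
\[
n-\kappa s(G)\le\sum_t\bigl(|V(H_t)|-\kappa s(H_t)\bigr)+13\kappa(p+1).
\]
By~\eqref{eq:pieces}, \eqref{eq:branch} and the inductive hypothesis (which is not needed if $p=0$),
\[
\log m(G,e)\ge(p+2)\eta+\delta\sum_t\bigl(|V(H_t)|-\kappa s(H_t)\bigr)\ge\eta+\delta(n-\kappa s(G)).\qedhere
\]
\end{proof}

\subsection{Graphs with many reducible sets}

We shall remove many reducible sets at once without creating a bridge. This needs two known facts, whose short proofs we include. The first is a form of Fleischner's splitting lemma~\cite{Fl}.

\begin{lemma}\label{lem:split}
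Let $v$ be a vertex of degree four in a loopless bridgeless graph. At most one of the three ways of splitting $v$ into two vertices of degree two creates a bridge.
\end{lemma}
\begin{proof}
Replace $v$ with four vertices $x_1,\dots,x_4$ of degree one. Suppose that the splittings $12|34$ and $13|24$ both create a bridge. Then there are sets $Y\ni x_1,x_2$ and $Y'\ni x_1,x_3$, containing no other $x_i$, with $\partial Y=\{f\}$ and $\partial Y'=\{f'\}$. Each of the four parts into which $Y$ and $Y'$ divide the vertices contains exactly one $x_i$. Its cut is nonempty, since otherwise the edge at $x_i$ was a bridge. So $f$ and $f'$ are distinct and together touch all four parts. As $f\notin\partial Y'$, it joins the two parts on one side of $\partial Y'$. Then $f'$ joins the other two, contrary to $f'\in\partial Y'$.
\end{proof}

The second is due to DeVos, Johnson and Seymour~\cite{DJS}. The proof below uses top-down coloring as in~\cite{IR}.

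\begin{lemma}\label{lem:nine}
The edges of a $3$-edge-connected graph, with loops allowed, can be covered by nine sets such that deleting any one of them leaves a $2$-edge-connected graph.
\end{lemma}
\begin{proof}
A $6$-edge-connected graph has three edge-disjoint spanning trees~\cite{NW}. Doubling all edges, we find three spanning trees with no edge common to all. Fix one of them. A non-tree edge \emph{covers} the tree edges on its fundamental cycle, and each tree edge is covered at least twice. It suffices to color the non-tree edges with three colors so that each tree edge is covered by two colors.

Root the tree, and treat the non-tree edges by nondecreasing depth of the top vertex of their fundamental cycles. The current edge covers at most two descending paths. An earlier edge covering an edge of such a path covers all higher edges of that path. So the edges of the path which are so far covered by exactly one color are all covered by the same color. Give the current edge a color different from these at most two colors. Then the first two edges covering any tree edge have different colors.
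\end{proof}

\begin{lemma}\label{lem:manysets}
Every $G\in\mathcal C$ satisfies $\log m^*(G)\ge(s(G)-2)/27$.
\end{lemma}
\begin{proof}
Fix an edge $e$. There are $q\ge(s(G)-2)/3$ disjoint reducible sets $X_1,\dots,X_q$ of the same type which avoid the ends of $e$. We show that $m(G,e)\ge2^{q/9}$. As $m^*(G)\ge2$, we may assume $q\ge2$.

Form a graph $Q$ by replacing each $X_i$ with a vertex $\alpha_i$ incident with its edges $a_j$, a vertex $\beta_i$ incident with its edges $b_j$, and a new edge $\alpha_i\beta_i$, called a \emph{link}. A cut of $Q$ without links is a cut of $G$.

Consider a cut of $Q$ consisting of one link $\alpha_i\beta_i$ and $j$ edges which are not links. Its sides partition $V(G)\setminus X_i$ into sets $Y,Y'$, each with a cut of size at most $j+d(X_i)/2$ in $G$. If this number were at most three, then $|Y|,|Y'|\le1$, which is impossible as $q\ge2$. Hence $Q$ is $2$-edge-connected. Moreover, for type~1, no cut of size two contains exactly one link.

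We now build a bridgeless graph $Q^*$ with all degrees two or three, in which at least $q/9$ of the sets remain replaced. For type~2, take $Q^*=Q$. For type~3, use Lemma~\ref{lem:split} to split the vertices $\alpha_i$ and $\beta_i$ one at a time, pairing $a_1$ with $a_2$ or $a_3$, and $b_1$ with $b_2$ or $b_3$.

For type~1, call two edges of $Q$ \emph{equivalent} if they lie on the same cycles, that is, if they are equal or form a cut. A class containing a link contains only links. Contracting all but one edge of each class, and keeping loops, gives a $3$-edge-connected graph $Q'$. One of the nine sets of Lemma~\ref{lem:nine} for $Q'$ represents classes containing at least $q/9$ links in total. Let $R$ be the set of these links. The representative of any other class lies on a cycle of $Q'$ avoiding the representatives of $R$. This cycle extends to a cycle of $Q$ which contains that whole class and avoids $R$. So $Q-R$ is bridgeless. To obtain $Q^*$, restore $X_i$ in $Q-R$ for each link $\alpha_i\beta_i\notin R$. This creates no bridge, because $G[X_i]$ is $2$-edge-connected by Lemma~\ref{lem:four}.

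In all cases, discard the components of $Q^*$ which are cycles, suppress the vertices of degree two, and take a perfect matching containing $e$. It gives a set $F\subseteq E(Q^*)$ containing $e$, with one edge at each vertex of degree three and zero or two edges at each vertex of degree two. For each replaced set $X_i$, the set $F\cap\partial X_i$ is one of those listed in the definition of its type. (For type~3, both $|I|$ and $|J|$ are odd if the link is in $F$, and both are even otherwise.) So, after removing the links from $F$, we can complete it inside each replaced set in at least two ways, independently. This gives at least $2^{q/9}$ perfect matchings of $G$ containing $e$.
\end{proof}

\begin{theorem}\label{thm:c4}
There is a constant $\varepsilon>0$ such that every edge of a cyclically $4$-edge-connected cubic graph of order $n\ge6$ lies in at least $2^{\varepsilon n}$ perfect matchings.
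\end{theorem}
\begin{proof}
Let $\mu=\log m^*(G)\ge1$. By Lemma~\ref{lem:manysets}, $s(G)\le29\mu$. By Lemma~\ref{lem:fewsets}, $n\le(1/\delta+29\kappa)\mu$.
\end{proof}

\section{Edges in at most \texorpdfstring{$k$}{k} perfect matchings}\label{sec:few}

Theorem~\ref{thm:c4} controls the large pieces of a $3$-connected cubic graph. The next lemma deals with the remaining parts, which are Klee-graphs. Put $D=1800$.

\begin{lemma}\label{lem:region}
Let $H=G(T)$ be a Klee-graph with color classes $M_1,M_2,M_3$. Let $x,y\in V(H)$, and let $S$ be a set of at least $D$ edges of $H$. Then there are a color $i$ and a perfect matching $N\ne M_i$ such that $N$ and $M_i$ have the same edges at $x$ and $y$, and $N\cup M_i$ meets $S$.
\end{lemma}
\begin{proof}
Let $t_0\dots t_\ell$ be the path of $T$ between the tetrahedra containing $x$ and $y$. The components left by deleting this path are called \emph{branches}.

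Suppose that $G(T')$ contains seven edges of $S$ for some branch $T'$. By Theorem~\ref{thm:cubic}, one of them is not lonely in $G(T')$. So it lies in a perfect matching of $G(T')$ which is not a color class. Let $i$ be the color of the edge of this matching in the cut attaching $T'$. Extending the matching by $M_i$ gives $N$.

We may thus assume that each $K_{t_j}$, together with its at most four branches, contains at most $30$ edges of $S$. Call $t_j$ \emph{active} if they contain at least one. There are at least $56$ active nodes $t_j$ with $2\le j\le\ell-2$.

For $0<j<\ell$, let $c_j$ be the color of the edge of $K_{t_j}$ joining the ports facing $t_{j-1}$ and $t_{j+1}$. Let $C_j$ be the cut given by $t_jt_{j+1}$. For $1\le j\le\ell-2$, to \emph{switch at $j$} means to select all three edges of $C_j$ and no other edge of $K_{t_j}$ or $K_{t_{j+1}}$. Apart from the two ports of $C_j$, this covers every vertex of the two tetrahedra once. So it dictates a color to each adjacent subtree: $c_j$ towards $t_0$, $c_{j+1}$ towards $t_\ell$, and some color to each branch at $t_j$ or $t_{j+1}$.

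Call $(c_j,c_{j+1})$ the \emph{transition} at $j$. Suppose that we have an increasing sequence of indices, any two differing by at least two, whose transitions form a closed walk from a color $i$ back to $i$. Switch at all of them, and use the dictated color class on every remaining subtree. The result is a perfect matching $N\ne M_i$ which agrees with $M_i$ at $x$ and $y$.

Call $j$ \emph{useful} if $S$ contains an edge of $C_j$, or an edge of color $c_j$, or an edge of a branch at $t_j$ or $t_{j+1}$ whose color is the one dictated to that branch by the switch at $j$. If the sequence above begins with a useful index, then $N\cup M_i$ meets $S$.

If $t_j$ is active and $2\le j\le\ell-2$, then $j-1$ or $j$ is useful. Indeed, the only edge of $K_{t_j}$ outside $C_{j-1}\cup C_j$ has color $c_j$, and the switches at $j-1$ and $j$ dictate the two colors other than $c_j$ to each branch at $t_j$. So there are at least $28$ useful indices, and four of them, $j_1<j_2<j_3<j_4$, have the same transition $(a,b)$.

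If $a=b$, we switch at $j_1$ only. Otherwise let $a'$ be the third color. The transitions strictly between $j_2$ and $j_3$ lead from $b$ to $a$. So they include $(b,a)$, or both $(b,a')$ and $(a',a)$. The same holds between $j_3$ and $j_4$. If $(b,a)$ occurs in one of these two gaps, we switch there and at $j_1$. If not, we switch at $j_1$, at a transition $(b,a')$ in the first gap, and at a transition $(a',a)$ in the second. In each case the indices differ by at least two, as required.
\end{proof}

The averaging at the end of the next proof is the one applied to burls in~\cite{EKKKN}.

\begin{theorem}\label{thm:few}
There is a constant $c$ such that, for every integer $k\ge1$, at most $6+c\log k$ edges of a $3$-connected cubic graph lie in at most $k$ perfect matchings.
\end{theorem}
\begin{proof}
Let $S$ be the set of these edges in a graph $G$. By Theorem~\ref{thm:cubic} we may assume $k\ge2$, and we may also assume $S\ne\emptyset$. Decompose $G$ as in Section~\ref{sec:c4}. There are no cuts of size two, so every piece is $K_4$ or large. By~\eqref{eq:pieces} and Theorem~\ref{thm:c4}, the large pieces have total order at most $\tau=(\log k)/\varepsilon$. So there are at most $\tau$ of them, and they contain at most $2\tau$ edges. Deleting them from the decomposition tree leaves at most $\tau+1$ components, each a tree of tetrahedra.

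Assign each edge of $S$ which lies in no large piece to one tetrahedron containing it. The \emph{weight} of a subtree is the number of edges assigned to its nodes. Root each component, and repeatedly cut off a minimal rooted subtree of weight at least $D$. Nodes have degree at most four and weight at most six. So this partitions the component into subtrees of weight at most $5D$, called \emph{regions}, of which at most one has weight less than $D$. The total number $\rho$ of regions satisfies $|S|\le5D\rho+2\tau$.

Contract each region in the decomposition tree. At least half of the nodes of a tree have degree at most two. Hence there are
\[
q\ge\rho/2-2\tau-1
\]
regions of weight at least $D$ with at most two neighbors. The Klee-graph of such a region is a contraction of $G$ with at most two virtual vertices. Apply Lemma~\ref{lem:region} to it, choosing $x,y$ to include these vertices. We obtain two distinct perfect matchings $M_i$ and $N$ of this Klee-graph which agree on the cuts bounding the region, and one of which meets $S$.

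Take a random perfect matching of $G$ containing each edge with probability $1/3$. It meets each cut of size three in an odd number of edges, with expectation one, and hence in exactly one edge. So it induces a color class on the Klee-graph of each region, each class with probability $1/3$. Consequently, some perfect matching of $G$ induces the selected class $M_i$ in at least $q/3$ of the $q$ regions.

In these regions we may choose between $M_i$ and $N$ independently, since the choice does not affect the bounding cuts. If $q>0$, fix the choice in one region so that it includes an edge $e\in S$. The other regions give $k\ge m(G,e)\ge2^{q/3-1}$. Thus $q\le3\log k+3$, and
\[
|S|\le10D(q+2\tau+1)+2\tau=O(\log k).\qedhere
\]
\end{proof}

The assumption of $3$-connectivity cannot be dropped, since bridgeless cubic graphs can have arbitrarily many lonely edges~\cite{GMMRW}. We conclude by showing that the logarithmic term is needed, even when the order is arbitrarily large compared with $k$.

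\begin{proposition}\label{prop:sharp}
For every $k\ge4$ there are arbitrarily large $3$-connected cubic graphs in which at least $\lfloor\log k\rfloor-1$ edges lie in at most $k$ perfect matchings.
\end{proposition}
\begin{proof}
Let $j=\lfloor\log k\rfloor-1$. Join two triangles by three disjoint rails. Insert $j$ rungs between rails $2$ and $3$, then one rung between rails $1$ and $2$, and then any number of rungs between rails $2$ and $3$. The result is a Klee-graph, and a perfect matching is determined by its sequence of states, all of odd weight.

Suppose that the matching uses one of the first $j$ rungs. By~\eqref{eq:trans}, the state there is $100$, and the states at positions $0,\dots,j$ lie in $\{100,111\}$. The next transition is forced and leads to $010$ or $001$, after which all transitions are forced. So each of the first $j$ rungs lies in at most $2^{j+1}\le k$ perfect matchings.
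\end{proof}

\end{document}
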